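\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbf H_\C^2}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\ep}{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\title{Finiteness of complex hyperbolic triangle lattices\\ with cyclotomic angular invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stover proved that only finitely many arithmetic lattices in $\PU(2,1)$ are complex hyperbolic triangle groups with rational angular invariant $\psi$, provided that the lattice is nonuniform or the triangle is right or equilateral. We remove these provisos and the assumption of arithmeticity. We also weaken rationality to the condition that $e^{i\psi}$ lie in a fixed finite extension of the maximal abelian extension of $\Q$.
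\end{abstract}

\section{Introduction}\label{intro}

A \emph{complex hyperbolic triangle group} is a subgroup of $\U(2,1)$ generated by three complex reflections of finite order whose walls meet pairwise, possibly at infinity. We call it a \emph{triangle lattice} if its image in $\PU(2,1)$ is a lattice. Mostow \cite{Mostow} found the first nonarithmetic lattices in $\PU(2,1)$ among these groups, and Deraux, Parker and Paupert \cite{DPP} found more. The triangle is determined by its angles and its angular invariant $\psi$, which is called \emph{rational} if $e^{i\psi}$ is a root of unity.

Takeuchi \cite{Takeuchi} showed that only finitely many Fuchsian triangle groups are arithmetic. Stover \cite{Stover} proved the analogous statement for arithmetic triangle lattices with rational angular invariant in three cases: nonuniform lattices, right triangles, and equilateral triangles. In the nonuniform arithmetic case he also showed that $e^{i\psi}$ always lies in a biquadratic field. For particular families of equilateral groups, finiteness results without arithmeticity are in \cite{Parker, Census}.

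Takeuchi's theorem is false without arithmeticity. We show that Stover's theorems remain true. Let $\Qab$ be the union of all cyclotomic fields.

\begin{thm}\label{main}
Let $L$ be a finite extension of $\Qab$. Up to conjugacy, there are only finitely many triangle lattices with $e^{i\psi}\in L$.
\end{thm}

The lattices may be uniform or not and arithmetic or not. The orders of the generators and the angles are arbitrary. No bound is assumed on the degree of the trace field or on the number of noncompact Galois conjugates. The theorem contains Stover's three finiteness theorems and covers his biquadratic case.

\begin{cor}\label{cor}
Up to conjugacy, only finitely many triangle lattices have rational angular invariant, and only finitely many have all their traces in $\Qab$.
\end{cor}

The triangle lattices in \cite{Mostow, DPP} all have traces in $\Qab$. For many triangles no hypothesis on $\psi$ is needed. Write $\eta_j$ for the reflection factors and $\theta_j$ for the angles, as in \S\ref{groups}.

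\begin{thm}\label{units}
Up to conjugacy, there are only finitely many triangle lattices for which the three numbers $(\eta_j-1)(\eta_{j+1}-1)\cos^2\theta_j$ are algebraic units. In particular, consider all triangle groups generated by involutions with angles $\pi/m_1,\pi/m_2,\pi/m_3$, where the $m_j\ge3$ range over the integers that are not twice a prime power and $\psi$ is arbitrary. Only finitely many of them are lattices.
\end{thm}

We do not prove that there are finitely many triangle lattices with no hypothesis at all. See the end of \S\ref{finiteness}.

The proof of Theorem \ref{main} is by contradiction. An infinite sequence of triangle lattices subconverges to a discrete group $G$ (\S\ref{groups}). By the Schwarz lemma, Galois conjugation cannot increase the distance between two walls (\S\ref{galois}). For Fuchsian groups this idea goes back to \cite{CW, SW}. The conjugates of our sequence equidistribute in a torus, which yields a maximum principle for $G$ (\S\ref{limits}). In \S\S\ref{one}--\ref{two} we deduce that $G$ is geometrically finite of infinite covolume. The main step, in \S\ref{one}, is a sum rule of the kind used for Jacobi matrices in \cite{KS}. Weisman's Dehn filling theorem \cite{Weisman} then shows that the groups in the sequence were not lattices.

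\section{Complex hyperbolic triangle groups}\label{groups}

See \cite{Goldman} for background. Let $h$ be a hermitian form of signature $(2,1)$ on $\C^3$, linear in the first variable. The complex reflection with unit polar vector $e$ and reflection factor $\eta$ is
\[
v\mapsto v+(\eta-1)h(v,e)e.
\]
Its \emph{wall} is the complex line $e^\perp$ in $\HH$. Two distinct walls meet at angle $\theta\in[0,\pi/2]$ if $|h(e,e')|=\cos\theta$, where $\theta=0$ means that they are asymptotic. Otherwise $|h(e,e')|$ is the hyperbolic cosine of their distance.

Let $\Gamma=\gen{R_1,R_2,R_3}$ be a triangle lattice, with walls $W_j$, unit polar vectors $e_j$ and factors $\eta_j$. The $e_j$ form a basis, and we can scale them so that
\begin{equation}\label{gram}
h(e_1,e_2)=\cos\theta_1,\quad h(e_2,e_3)=\cos\theta_2,\quad h(e_3,e_1)=e^{i\psi}\cos\theta_3 .
\end{equation}
This defines $\psi$, and we put $\psi=0$ for right triangles. Since $h$ is indefinite, at most one angle is right.

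If $\theta_j>0$, the \emph{vertex group} $\gen{R_j,R_{j+1}}$ is finite. It acts by rotations on the round sphere $\C\mathrm P^1$ of complex lines through the vertex, on which $W_j$ and $W_{j+1}$ are at distance $2\theta_j$. By the classification of finite rotation groups, $\cos\theta_j$ is totally real, its conjugates lie in $[-1,1]$, and it belongs to a fixed finite extension of $\Qab$. If $\theta_j$ is small and positive, then $R_j,R_{j+1}$ are involutions and $\theta_j=k\alpha$, where $\alpha=\pi/m$ and $\gcd(k,m)=1$. If $e,e'$ are their polar vectors, scaled so that $h(e,e')>0$, the vertex group contains the involution $R_*$ with polar vector
\begin{equation}\label{estar}
e_*=\frac{\sin((k-1)\alpha)\,e+\sin\alpha\;e'}{\sin k\alpha}.
\end{equation}
If $\theta_j=0$, the vertex is a cusp of $\Gamma$, so $R_j$ and $R_{j+1}$ have order $2$, $3$, $4$ or $6$.

\begin{lem}\label{compact}
Let $\Gamma_n$ be a sequence of triangle lattices. After conjugating, replacing each $R_j$ by a generator of $\gen{R_j}$, and passing to a subsequence, the following hold.
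\begin{enumerate}
\item The vectors $e_j$ converge to a basis, and the $\eta_j$ are constant.
\item Some neighborhood of $1\in\PU(2,1)$ meets every $\Gamma_n$ trivially.
\item If two walls of reflections in $\Gamma_n$ converge to distinct lines that meet in $\HH$, their angle is eventually constant.
\item Each $\theta_j$ is constant or \emph{shrinking}. The latter means that $\theta_j=k_j\alpha_j$ as above, with $k_j$ constant and $\alpha_j\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose generators with $\real\eta_j\le1/2$, and assume that the $\eta_j$ and the Gram matrices \eqref{gram} converge. If $-\ep$ is the negative eigenvalue of a Gram matrix, its eigenvector gives a point whose distance $d$ to each wall satisfies $\sinh^2d\le\ep$. By the Margulis lemma, $\ep$ is bounded away from $0$. So the limiting matrix has a negative eigenvalue. If some limiting angle is positive, it has a positive definite $2\times2$ block, hence signature $(2,1)$. Otherwise its determinant is $2\cos\psi-2$, which vanishes only for the semidefinite matrix with all entries $1$. We may therefore assume that the $e_j$ converge to a basis. The limiting reflections are nontrivial and generate an irreducible group.

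Suppose that $1\ne\gamma_n\in\Gamma_n$ and $\gamma_n\to1$ along a subsequence. Let $X\neq0$ be a limit of the normalized logarithms of the $\gamma_n$. Apply the Zassenhaus lemma \cite[Chapter VIII]{Raghunathan} to the conjugates of $\gamma_n$ by any finite set of words. It follows that the conjugates of $X$ under the limit group generate a nilpotent Lie algebra. But the normalizer of a nontrivial connected nilpotent subgroup fixes a point of $\HH\cup\partial\HH$ or preserves a complex line. This contradicts irreducibility and proves (2).

By (2), finite subgroups of $\Gamma_n$ that fix a point in a given compact set have bounded order. This gives (1) and (3). For (4), if $\theta_j\to0$ and $k_j\to\infty$, then $e_*-e\to0$ in \eqref{estar}, contrary to (2).
\end{proof}

\section{Galois conjugates of lattices in $\U(2,1)$}\label{galois}

Write a triangle lattice $\Gamma$ in the basis $e_j$. Let $\Gamma'<\Gamma\cap\SU(2,1)$ be a neat normal subgroup of finite index in $\Gamma$. We use the following consequences of the cohomological rigidity of $\Gamma'$.

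\begin{thm}\label{hodge}
The traces of elements of $\Gamma$ are algebraic integers. For every $\sigma\in\Aut(\C)$, the flat bundle on $\Gamma'\backslash\HH$ with monodromy $\gamma\mapsto\sigma(\gamma)$ underlies a polarized complex variation of Hodge structure, whose Hodge decomposition is unique up to a shift of indices.
\end{thm}

See \cite[Theorem 1.3.1 and \S4]{BU}, which rests on \cite{Simpson, Mochizuki, EG}, and see \cite[Proposition 1.13]{Deligne} for uniqueness. Integrality is stated in \cite{BU} for the adjoint representation. That suffices, since determinants in $\Gamma$ are roots of unity.

By uniqueness, the Hodge decomposition over $\HH$ is $\Gamma$-equivariant. The polarization is unique up to a real scalar and has odd rank, so the finite order generators of $\sigma(\Gamma)$ preserve it. Thus $\Tr\sigma(\gamma^{-1})=\overline{\Tr\sigma(\gamma)}$. Hence all traces lie in the field $E$ of algebraic numbers on which every $\sigma$ commutes with complex conjugation. In particular,
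\begin{equation}\label{delta}
\delta=\Tr\prod_{j=1}^3(R_j-1)=\Delta e^{-i\psi},\qquad\text{where }\ \Delta=\prod_{j=1}^3(\eta_j-1)\cos\theta_j,
\end{equation}
is an algebraic integer in $E$. So $e^{i\psi}\in E$, and all its conjugates have modulus one.

\begin{prop}\label{schwarz}
If $e,e'\in E^3$ are unit polar vectors of reflections in $\Gamma$, then $|\sigma(h(e,e'))|\le\max(1,|h(e,e')|)$ for every $\sigma$.
\end{prop}

\begin{proof}
The form $\sigma(h)$ is hermitian, nondegenerate and proportional to the polarization. It is semidefinite on the span of $e_1,e_2$, so it has signature $(3,0)$ or $(2,1)$. In the first case use the Cauchy--Schwarz inequality. In the second, the Hodge decomposition has two or three pieces.

Suppose that it consists of three lines, and take a vertex whose angle is not right, say $W_1\cap W_2$. If it lies in $\HH$, the conjugate vertex group preserves the three Hodge lines there. This is impossible, since that group is nonabelian.

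If the vertex is ideal, some nontrivial unipotent element of $\Gamma$ preserves $W_1$. Its conjugate is unipotent, so the period map $\Phi$ is not constant on $W_1$. By integrability the two components of the Higgs field have zero wedge product, so $\Phi$ has complex rank one. Hence a small neighborhood of a generic point of $W_1$ has image contained in $\Phi(W_1)$. Along $W_1$ the reflection $\sigma(R_1)$ preserves each Hodge line, so one of these is $\C e_1$. That Hodge line is then constant on an open set, and by analyticity everywhere. This contradicts irreducibility.

So there are two pieces, and the period map is an equivariant holomorphic or antiholomorphic map from $\HH$ to the ball of $\sigma(h)$. It sends $e^\perp$ into $\sigma(e)^\perp$, and likewise for $e'$. By the Schwarz--Pick lemma it does not increase distances.
\end{proof}

\section{Limits of triangle lattices}\label{limits}

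A \emph{bad sequence} is a sequence of triangle lattices $\Gamma_n$ as in Lemma \ref{compact}, with pairwise distinct Gram matrices and with all $e^{i\psi}$ in one finite extension of $\Qab$. Our aim is to show that none exists. We pass to subsequences freely.

\begin{lem}\label{torus}
Let $t_n$ be torsion points of a compact torus. After passing to a subsequence, there are a number field $K$ and a coset $Z$ of a subtorus with the following property. For every number field $K'\supseteq K$, the conjugates of $t_n$ over $K'$ lie in $Z$ and become equidistributed there.
\end{lem}

\begin{proof}
By a diagonal argument, for each character $\chi$ either $\chi(t_n)$ is eventually constant or its order tends to infinity. The characters of the first kind form a saturated subgroup. Their eventual values define $Z$ and generate $K$. For the other characters, the average of the conjugates of $\chi(t_n)$ over $K'$ tends to $0$. Apply Weyl's criterion.
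\end{proof}

\begin{lem}\label{loxton}
Along a subsequence of a bad sequence, $e^{i\psi}=\nu\zeta$, where $\nu$ is constant and $\zeta$ is a root of unity.
\end{lem}

\begin{proof}
We may assume that no angle is right. The integers $\delta$ in \eqref{delta} lie in $K_0\Qab$ for a fixed number field $K_0$, and their conjugates have modulus at most $8$. Loxton's theorem, in the form \cite[Theorem L]{DZ}, says that such integers are sums of a bounded number of roots of unity with coefficients in a fixed finite set. We may assume that the coefficients do not depend on $n$.

Apply Lemma \ref{torus} to these roots of unity together with the numbers $e^{i\alpha_j}$ for shrinking angles. Then $\delta$ and $\Delta$ become Laurent polynomials on $Z$ with $\delta\bar\delta=\Delta\bar\Delta$. Each irreducible factor of $\Delta$ has the form $\chi-a$ with $|a|=1$, so it equals its complex conjugate up to a unit. By unique factorization, $\delta/\Delta$ is a constant times a character.
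\end{proof}

Now let $t_n$ be the torsion point whose coordinates are $\zeta$ and the numbers $e^{i\alpha_j}$ for shrinking angles. If $\psi$ is constant, take $\zeta=1$. Let $Z$ be given by Lemma \ref{torus}, and let $t_\infty=\lim t_n\in Z$. Each $t\in Z$ defines a form $h_t$ by \eqref{gram}, and three reflections. A \emph{root} is a vector depending on $t$ of the form $we_j$, with $w$ a word in the reflections, or of the form \eqref{estar} at a shrinking angle. We allow rescaling by factors of modulus one.

\begin{prop}[Maximum principle]\label{max}
Let $e,e'$ be roots, and put $f(t)=|h_t(e,e')|$ wherever this is defined on $Z$.
\begin{enumerate}
\item We have $f\le f(t_\infty)$. If $f(t_\infty)<1$, then $f$ is constant.
\item Suppose that $\psi$ is constant. Apply any $\sigma\in\Aut(\C)$ to $e^{i\psi}$, the $\eta_j$ and the constant cosines. The resulting function on $Z$ is at most $\max(1,f(t_\infty))$.
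\end{enumerate}
\end{prop}

\begin{proof}
Enlarge $K$ to a Galois extension of $\Q$ containing all the constants. Proposition \ref{schwarz} gives $f\le\max(1,f(t_n))$ at the conjugates of $t_n$ over $K$. Hence $f\le\max(1,f(t_\infty))$ on $Z$. If $f(t_\infty)<1$, then $f(t_n)^2$ is eventually a constant algebraic number by Lemma \ref{compact}(3). Adjoining it to $K$ shows that $f$ is constant. In (2), $Z$ is a subtorus. The proof of Lemma \ref{torus} shows that the conjugates of $\sigma(t_n)$ over $K$ also equidistribute in $Z$, and we argue as before.
\end{proof}

Let $G<\PU(2,1)$ be generated by the limits of the $R_j$ and of the involutions $R_*$ at shrinking angles. By Lemma \ref{compact}(2), $G$ is discrete, and each of its relations holds in $\Gamma_n$ for large $n$. We use the equivalent definitions of geometric finiteness in \cite{Bowditch}, and the following theorem.

\begin{thm}[{Weisman \cite[\S1.4]{Weisman}}]\label{weisman}
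Let $G<\PU(2,1)$ be geometrically finite, and let $\rho_n:G\to\PU(2,1)$ be representations converging to the inclusion. Suppose that $\rho_n(P)\to P$ in the Chabauty topology for each maximal parabolic subgroup $P$. Then $\rho_n(G)$ is geometrically finite for large $n$, and its limit set converges to that of $G$ in the Hausdorff metric.
\end{thm}

\begin{lem}\label{fill}
For a bad sequence, the following statements cannot all hold: $G$ is geometrically finite; its limit set is not $\partial\HH$; and each maximal parabolic subgroup contains a conjugate of a vertex group with finite index.
\end{lem}

\begin{proof}
Suppose that they hold. Then $G$ is finitely presented, so there are surjections $\rho_n:G\to\Gamma_n$ converging to the inclusion. A lattice has limit set $\partial\HH$, so Theorem \ref{weisman} gives a contradiction once its hypothesis is checked. It suffices to show, for each infinite vertex group $P$, that the elements of $\rho_n(P)$ in a given compact set come from a fixed finite subset of $P$. At a shrinking angle we include $R_*$ in $P$.

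If the angle is constantly zero, $\rho_n|_P$ is conjugate to the inclusion by elements tending to $1$. If it is shrinking, the reflections in $\rho_n(P)$ have polar vectors
\[
\cos(l\alpha)\,e+\frac{\sin l\alpha}{\sin\alpha}\,(e_*-\cos\alpha\;e),\qquad |l|\le m/2 .
\]
The vector in parentheses has a nonzero limit, and $|\sin l\alpha/\sin\alpha|\ge2|l|/\pi$. So bounded reflections have bounded $l$. Every other element is a fixed reflection times one of these.
\end{proof}

\begin{prop}\label{constant}
In a bad sequence $\psi$ is constant on $Z$. If all generators are involutions, then $e^{i\psi}$ is not real.
\end{prop}

\begin{proof}
Suppose that all generators are involutions and that $e^{i\psi}$ is real at $t_\infty$. Then $G$ preserves a real hyperbolic plane. It acts there as a discrete reflection group with a chamber inside the limiting triangle, so each of its cusps is equivalent to a vertex of that triangle. This contradicts Lemma \ref{fill}.

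Now suppose that $\psi$ is not constant on $Z$, so that no angle is right. For $\omega=\eta_3^l\neq1$,
\[
h_t(R_3^le_1,e_2)=\cos\theta_1+(\omega-1)e^{-i\psi}\cos\theta_2\cos\theta_3 .
\]
Each $\cos\theta_j$ is stationary at $t_\infty$, where the modulus of this expression is maximal. So $(\omega-1)e^{-i\psi}$ is real at $t_\infty$. Using both $\omega$ and $\bar\omega$, we get $\omega=-1$. By symmetry all generators are involutions, and we are in the case just excluded.
\end{proof}

\section{Triangles with one shrinking angle}\label{one}

\begin{prop}\label{propone}
No bad sequence has exactly one shrinking angle.
\end{prop}

Suppose that one does. Let $S,T$ be the involutions at the shrinking angle $\theta=k\alpha$, and let $R$ be the third generator, of order $p$. Scale their polar vectors $e_S,e_T,e$ so that
\[
h(e_S,e_T)=\cos\theta,\qquad h(e,e_S)=c>0,\qquad h(e,e_T)=c',
\]
exchanging $S$ and $T$ if necessary. The numbers $c,c'$ are constant, and $Z$ is the whole circle of values of $\alpha$.

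If $k\ge2$, then $h(e,e_*)=(c\sin((k-1)\alpha)+c'\sin\alpha)/\sin k\alpha$ has modulus less than $1$ at $\alpha=0$, because $c=c'=1$ would make the limiting form degenerate. So its modulus is constant. The absence of a pole at $\pi/k$ gives $c'=-c$. Then $h(e,e_*)=c\sin((k-2)\alpha/2)/\sin(k\alpha/2)$, which forces $k=2$ and $h(e,e_*)=0$. In that case we replace $T$ by $R_*$. So we may assume that $k=1$.

If $c'=0$, then $\gen{R,S,TST}$ has index at most two in $G$. It is given by the same formulas, with $(e_T,\theta,c')$ replaced by $(-Te_S,2\theta,-c)$. It suffices to verify the three statements in Lemma \ref{fill} for this subgroup, so we keep the notation and assume that $c'\ne0$.

Put $G_S=\gen{R,S}$, $G_T=\gen{R,T}$ and $D=\gen{S,T}$. If $R^l$ has factor $\omega$, then $h(R^le_S,e_T)=\cos\theta+(\omega-1)cc'$. Comparing $\theta=0$ and $\theta=\pi$ in Proposition \ref{max} gives
\begin{equation}\label{sign}
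\real\big((\omega-1)cc'\big)\ge0\qquad\text{whenever }\omega^p=1 .
\end{equation}
If $p\ge3$ these real parts are not all zero, and averaging over $\omega$ gives $\real(-cc')>0$.

For $g\in G_S$ there are coefficients $m_{ij}$, independent of $\theta$, such that
\begin{equation}\label{coeff}
gv=v+(m_{11}a+m_{12}y)e+(m_{21}a+m_{22}y)e_S,
\end{equation}
where $a=h(v,e)$ and $y=h(v,e_S)$. Put $\lambda(g)=-m_{22}/2$, and define $\lambda$ on $G_T$ in the same way. Below, $C$ denotes constants that depend only on $G$ and on fixed choices.

\begin{lem}\label{letters}
There is $\lambda_0>1$ such that each $g\in G_S\smallsetminus\gen R$ is of one of three kinds.
\begin{enumerate}
\item \emph{Light}: $g\in\gen RS\gen R$ and $\lambda(g)=1$.
\item \emph{Special}: $p=6$, $c^2=1/2$, $g\in\gen R(SRS)^{\pm1}$ and $|\lambda(g)|=1$.
\item \emph{Heavy}: $|\lambda(g)|\ge\lambda_0$.
\end{enumerate}
In all cases $|m_{ij}|\le C|\lambda(g)|$. The same holds for $G_T$, with $|c'|$ in place of $c$.
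\end{lem}

\begin{proof}
If $h(v,e)=0\neq h(v,e_S)$, then $\lambda(g)=h(gv-v,v)/h(Sv-v,v)$.

Suppose first that $c=1$. Take Heisenberg coordinates $(z,x)$ in which the walls $W_R$ and $W_S$ are vertical over $z=0$ and $z=1$, and take $v=(0,0)$. If $gv=(z,x)$, then $|\lambda(g)|=\big||z|^2+ix\big|/4$, and the entries of $g$ are $O(1+|\lambda(g)|)$. The images of the horizontal segment from $v$ to $Sv=(2,0)$ form a connected graph. For $p=2$ it is a line. For $p=3,4,6$ it projects to the regular tiling with side $2$ by hexagons, squares or triangles. If $z=0$, then $x$ is four times a signed area enclosed by edges of the tiling, so $x=0$ or $|x|\ge4\sqrt3$. If $z\ne0$, then $|z|\ge2$. The stabilizer of $v$ is $\gen R$ and its orbit is discrete, so the lemma follows.

Now let $c=\cos\phi<1$, so that $G_S$ is finite. Take a unit vector $v\perp e$ in the span of $e$ and $e_S$. Then
\[
\lambda(g)=\frac{1-h(gv,v)}{1-\cos2\phi}.
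\]
A wall other than $W_R$ in the $G_S$-orbit of $W_R$ or $W_S$ has polar vector $Ae+Be_S$ with $B\ne0$. Its product with $e_T$ is $Ac'+B\cos\theta$, whose modulus is not constant. By Proposition \ref{max}, \emph{no such wall meets $W_T$ in $\HH$ at $\theta=0$}. There are three possibilities for the rotation group.

(a) \emph{$p=2$.} A wall strictly between $W_R$ and $W_S$ would have $A,B>0$. By \eqref{sign}, $\real c'\le0$, so $|Ac'+B|^2\le A^2+B^2<1$, which is impossible. Hence $\phi=\pi/N$ for an integer $N$. The values of $\lambda$ are $\sin^2l\phi/\sin^2\phi$, and the lemma follows.

(b) \emph{$p\ge3$ and the rotation group is dihedral.} Then $\phi=\pi/4$, and in the basis $e,Se$ the group consists of the monomial matrices whose nonzero entries are $p$-th roots of unity. The antidiagonal ones are light. The diagonal ones outside $\gen R$ have $\lambda=1-\omega$ with $\omega^p=1\ne\omega$. This proves the lemma for $p\le6$.

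If $p\ge7$, then also $|c'|^2=1/2$. Put $X=|h(Se,Te)|^2=|4cc'\cos\theta-1|^2$. If $R^l$ has factor $\omega=e^{2\pi i/p}$, then
\[
|h(SR^lS\,Te,Te)|^2=1+|1-\omega|^2X(X-1).
\]
We have $X\le9$. After applying any $\sigma$, we have $X\ge5$ at $\theta=0$ or at $\theta=\pi$. Choose $\sigma$ with $\sigma(\omega)\ne\omega^{\pm1},\omega^{\pm2}$. Then $|1-\sigma(\omega)|\ge|1-\omega^3|>2|1-\omega|$. Since $4\cdot20>72$, this contradicts Proposition \ref{max}(2).

(c) \emph{The rotation group is polyhedral.} Tile $\C\mathrm P^1$ by the chambers of the associated reflection group. Then $W_S$ is a vertex of the tiling of order $2$, and $W_R$ is one of order $p\le5$. The lines that meet $W_T$ in $\HH$ form an open round disc, with center $x$ say. It has $W_S$ on its boundary and $W_R$ in its closure, and it contains no other point of their orbits. So each of $W_R,W_S$ is a point of its orbit nearest to $x$, and is therefore a vertex of a chamber containing $x$. The point $x$ is not a vertex of the third type, for then $W_R$ would be farther from $x$ than $W_S$. It follows that $W_R$ and $W_S$ lie in a common chamber. Thus $W_S$ is the midpoint of an edge at $W_R$ of the regular solid with vertex set $G_SW_R$.

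If $g$ moves $W_R$, we get $|h(gv,v)|\le\cos2\phi$. Hence $|\lambda(g)|\ge1$, with equality only if $gv=R^lSv$ for some $l$, in which case $g$ is light. If $g$ preserves $W_R$, it acts on the span of $e,e_S$ as $\omega R^l$ for a scalar $\omega\ne1$. Taking determinants, the order of $\omega$ divides $12$, $8$, $20$ for $p=3,4,5$. So $|1-\omega|$ exceeds $0.51$, $0.76$, $0.31$ respectively, whereas $1-\cos2\phi$ is less than $0.43$, $0.30$, $0.15$. Thus $g$ is heavy.
\end{proof}

Write an element of $G_S*_{\gen R}G_T$ as $w=g_\ell\cdots g_1R^l$, with letters $g_j\notin\gen R$ taken alternately from the two factors. By moving powers of $R$ to the right, we arrange that each light letter is in $\gen RS$ or $\gen RT$. Special letters commute with $R$. So we can also arrange that $g_{j-1}\in\{S,T\}$ whenever $g_{j-1}$ is light and $g_j$ is special. We call such a word \emph{normal}. Its subwords are normal. Put $\lambda_j=\lambda(g_j)$ and
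\[
|w|=\sum_{g_j\ne S,T}(1+\log|\lambda_j|).
\]
Let $M_\theta(w)$ be the matrix by which $w$ acts on the triple $h(v,e)$, $h(v,e_S)$, $h(v,e_T)$. Its entries are polynomials in $\cos\theta$, and its determinant has modulus one. The function
\[
F(w)=\frac1{2\pi}\int_0^{2\pi}\log\|M_\theta(w)\|\,d\theta
\]
is nonnegative and subadditive.

\begin{lem}\label{sumrule}
For every normal word, $|w|\le C(1+F(w))$. If $\ell\ge1$, then $M_\theta(w)$ is not constant in $\theta$.
\end{lem}

\begin{proof}
Put $u=2\cos\theta=q+q^{-1}$. Just before applying $g_j$, write the triple as $(a_j,y_j,z_j)$. Here $a_j=h(v,e)$, the coordinate $y_j$ belongs to the involution in the factor of $g_j$, and $z_j$ belongs to the other involution. Start from $(0,1,0)$, ignoring $R^l$. Let $c_j$ be $c$ or $c'$ according to the factor of $g_j$. By \eqref{coeff},
\[
y_{j+1}=z_j-\lambda_ju(y_j+\mu_ja_j)+\lambda_jL_j(a_j,y_j),\qquad(a_{j+1},z_{j+1})=\lambda_jL_j'(a_j,y_j),
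\]
where the numbers $\mu_j$ and the linear maps $L_j,L_j'$ are uniformly bounded and independent of $q$. Put $A_j=a_j/y_j$, $B_j=z_j/y_j$ and $r_j=-qy_{j+1}/(\lambda_jy_j)$. Then
\[
r_j=(1+q^2)(1+\mu_jA_j)-qL_j(A_j,1)-qB_j/\lambda_j
\]
and $(A_{j+1},B_{j+1})=-qL_j'(A_j,1)/r_j$. By induction there is $q_0>0$, independent of $w$, such that $A_j$, $B_j$ and $r_j-1$ are holomorphic and bounded by $C|q|\le1/2$ on $|q|\le q_0$. So the polynomial
\[
f(q)=(-q)^\ell y_{\ell+1}=\prod_j\lambda_jr_j
\]
has no zeros in this disc. In particular $y_{\ell+1}$ has degree $\ell$ in $u$, which proves the second assertion.

For a germ $r$ with $\log r=s_0+s_1q+s_2q^2+\cdots$, set $J(r)=\real(s_0+\ep s_1+\ep^2s_2)$. If $\ep>0$ is small in terms of $q_0$, then
\begin{equation}\label{jensen}
J(f)\le\frac1{2\pi}\int_0^{2\pi}\log|f(e^{i\theta})|\,(1+2\ep\cos\theta+2\ep^2\cos2\theta)\,d\theta\le2F(w)+C.
\end{equation}
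It suffices to check the first inequality for a factor $1-q/z$. It is an equality if $|z|\ge1$. If $q_0<|z|<1$, the integral exceeds $J$ by
\[
-\log|z|+\ep\real(z^{-1}-z)+\tfrac12\ep^2\real(z^{-2}-z^2)\ \ge\ (1-|z|)(1-C\ep)\ \ge\ 0 .
\]
The second inequality holds because the weight lies in $[0,2]$.

It remains to bound $J(f)=\sum_j(\log|\lambda_j|+J(r_j))$ from below. We always have $J(r_j)\ge-C\ep$.

Suppose that $g_j$ is light, and let $\omega_j$ be the factor of its power of $R$. With $a'=a_j-2\bar c_jy_j$, we have
\[
a_{j+1}=\omega_ja',\quad z_{j+1}=-y_j+(\omega_j-1)c_ja',\quad y_{j+1}=z_j-uy_j+(\omega_j-1)c_{j+1}a' .
\]
Put $b_j=2(\omega_j-1)\bar c_jc_{j+1}$, so that $\real b_j\ge0$ by \eqref{sign}. Then
\[
r_j=1+b_jq+q^2-qB_j-q(\omega_j-1)c_{j+1}A_j ,
\]
and so $J(r_j)\ge-C\ep^2$. If $g_{j-1}$ is also light, then modulo $q^2$ we have
\[
A_j=2\omega_{j-1}\bar c_{j-1}q,\qquad B_j=\big(1+2(\omega_{j-1}-1)|c_{j-1}|^2\big)q .
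\]
Since $c_{j-1}=c_{j+1}$, this gives
\[
r_j=1+b_jq+2|c_{j+1}|^2(1-\omega_{j-1}\omega_j)q^2+O(q^3).
\]
Therefore $J(r_j)\ge\ep\real b_j-\frac12\ep^2\real(b_j^2)$. This bound is zero if $\omega_j=1$. Otherwise $b_j$ is one of finitely many nonzero numbers, each with positive real part or purely imaginary, and the bound is positive for small $\ep$.

Suppose that $g_j$ is special, say in $G_S$. Up to a power of $R$, it is the reflection with factor $1-\lambda_j$ and polar vector $\sqrt2(e_S-\bar c_je)$. Hence $A_{j+1}=O(q^2)$ and
\[
r_j=(1-c_jA_j)(1-2\bar c_jc_{j+1}q)+O(q^2).
\]
Modulo $q^2$, we have $A_j=0$ if $g_{j-1}$ is special, and $A_j=2\bar c_{j-1}q$ if $g_{j-1}$ is light, by normality. In both cases $J(r_j)\ge2\ep\real(-cc')-C\ep^2$.

Now fix $\ep$ small. The term $\log|\lambda_j|\ge\log\lambda_0$ of a heavy letter outweighs the losses $O(\ep)$ at positions $j$, $j+1$ and $j+2$. The gain of order $\ep$ at a special letter that does not follow a heavy one outweighs the loss $O(\ep^2)$ at a light letter following it. Apart from $j\le2$, every remaining position is a light letter following a light letter. Such a position contributes at least $0$, and at least a positive constant unless the letter is $S$ or $T$. Hence $J(f)\ge|w|/C-C$, and \eqref{jensen} finishes the proof.
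\end{proof}

\begin{proof}[Proof of Proposition \ref{propone}]
A word that is trivial in $G$ is trivial in the image of $\Gamma_n$ for large $n$. Its matrix is then a constant scalar for all $\theta$. By Lemma \ref{sumrule}, $G=G_S*_{\gen R}G_T$.

Fix $o\in W_R$. By Proposition \ref{max}, the products $h(we_i,e_j)$ of basis vectors are bounded by $Ce^{d(o,wo)}$ for all $\theta$. The Gram determinant is a nonzero trigonometric polynomial, so its logarithm is integrable. Thus
\begin{equation}\label{upper}
F(w)\le C+d(o,wo).
\end{equation}
Moreover $F$ is bounded on $D$, because the unit polar vectors of its reflections have coordinates $O(1/|\sin\theta|)$.

Let $\xi$ be the fixed point of $D$, and let $\xi_S,\xi_T$ be those of $G_S,G_T$ when these groups are infinite. Their stabilizers are virtually nilpotent. The Bass--Serre tree of $G$ has finite edge groups, and $ST$ acts hyperbolically on it. It follows that these points are inequivalent, and that their stabilizers are a finite extension $\hat D$ of $D$ and the groups $G_S,G_T$.

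Let $\Sigma$ be the union of the $G$-translates of the rays from $o$ to these points. For $x\in\Sigma$, let $\tau(x)$ be its distance from the origin $\bar x\in Go$ of its ray. Since there is an invariant family of disjoint horoballs,
\begin{equation}\label{depth}
d(x,x')\ge\tau(x)+\tau(x')-C
\end{equation}
whenever the two rays have different endpoints.

The union $H$ of the rays from $\hat Do$ to $\xi$ is quasiconvex. Let $Y$ be the graph with vertex set $\HH$ in which two points are adjacent if they are within distance $1$ or lie in a common translate of $H$. By \cite[Proposition 2.6]{KR}, $Y$ is hyperbolic, and geodesics of $\HH$ are uniformly Hausdorff close in $Y$ to geodesics of $Y$. If $x,x'$ lie in different translates of $H$, then $d(\bar x,\bar x')\le2d(x,x')+C$ by \eqref{depth}. Cut a geodesic of $Y$ at its visits to translates of $H$. Using \eqref{upper}, subadditivity and the boundedness of $F$ on $\hat D$, we obtain
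\begin{equation}\label{coned}
|w|\le C(1+F(w))\le C\big(1+d_Y(o,wo)\big).
\end{equation}

A normal word gives a path in $Y$ through the points $g_\ell\cdots g_jo$. A maximal run of letters $S,T$ gives one edge. Any other letter in a finite factor gives a bounded segment. Any other letter in an infinite factor gives an \emph{excursion}: go up one ray of $\Sigma$ until it is within distance $1$ of the next, and come down the latter. An excursion is a uniform quasigeodesic of $\HH$ of length at most $C(1+\log|\lambda_j|)$. Distinct excursions point to distinct parabolic points.

This path is a uniform quasigeodesic of $Y$. Between its orbit points, this is \eqref{coned} applied to subwords. Now take any two points $x,x'$ of the path, and set $\tau=0$ off the excursions. By \eqref{depth}, either $d_Y(x,x')\ge\tau(x)+\tau(x')-C$, or the points lie on one excursion and $d_Y(x,x')\ge d(x,x')$. In the first case, move them to the nearest orbit points of the path. In the second, use that the excursion is a quasigeodesic.

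Hence every segment $[o,wo]$ lies within bounded $Y$-distance of $\Sigma$. Since the translates of $H$ lie in $\Sigma$, it also lies within bounded distance of $\Sigma$ in $\HH$. So the convex core of $G$ lies in a bounded neighborhood of finitely many cusp rays. Its thick part is compact, and $G$ is geometrically finite with cusps represented by $\xi,\xi_S,\xi_T$. The virtually cyclic group $\hat D$ acts cocompactly on the limit set minus $\xi$, so the limit set is not $\partial\HH$. This contradicts Lemma \ref{fill}.
\end{proof}

\section{Triangles with several shrinking angles}\label{two}

\begin{prop}\label{proptwo}
No bad sequence has two or more shrinking angles.
\end{prop}

Suppose that one does. All generators are involutions, so $e^{i\psi}$ is constant and not real, and no angle is right. The limits that arise are triangle groups with at least two ideal vertices. Their discreteness is studied in \cite{GP, ninf}. We need geometric finiteness in a smaller range of parameters, and prove it directly.

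We first arrange that all $k_j=1$. Suppose that $\theta_1=k\alpha$ is shrinking with $k\ge2$. Then $h(e_3,e_*)=Pe^{i\psi}+Q$, where
\[
P=\frac{\sin((k-1)\alpha)\cos\theta_3}{\sin k\alpha},\qquad Q=\frac{\sin\alpha\cos\theta_2}{\sin k\alpha}.
\]
Its modulus is less than $1$ at $t_\infty$, hence constant. Restrict to a circle subgroup of $Z$ with parameter $x$ on which $\alpha=ax$, $a\ne0$. Then $P,Q$ are real rational functions of $\cos x$ on which a positive definite quadratic form is constant. So they are bounded on the whole real line. The absence of a pole at $\alpha=\pi/k$ shows that $\theta_2=a_2x$ and $\theta_3=a_3x$ with $|a_2|,|a_3|\ge k|a|/2$. Boundedness at infinity gives $|a_3|\le|a|$ and $|a_2|\le(k-1)|a|$. Thus $k=2$ and $|a_2|=|a_3|=|a|$.

Such circles are dense in $Z$, so $\theta_2=\theta_3=\alpha$ for $\Gamma_n$, and $h(e_3,e_*)=(e^{i\psi}+1)/2$. Replacing $R_2$ by $R_*$ gives a bad sequence with two angles $\alpha$ and one constant angle.

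So assume that all $k_j=1$ and that $\theta_2,\theta_3$ are shrinking. Let $\theta\in[0,\pi/2)$ be the limit of $\theta_1$. In $G$, put $G_0=\gen{R_1,R_2}$ and $T=R_3$.

\begin{lem}\label{adjacent}
If $\theta>0$, then $\cos\psi\ne\cos\theta$ and $\theta=\pi/N$ for an integer $N\ge3$. The walls of $G_0$ other than $W_1,W_2$ are at positive distance from $W_3$.
\end{lem}

\begin{proof}
Let $G_0$ have order $2N$. Its walls have polar vectors
\[
e(\phi)=\big(\sin\phi\;e_1+\sin(\theta-\phi)\,e_2\big)/\sin\theta,\qquad\phi\in(\pi/N)\Z .
\]
For a wall other than $W_1,W_2$, the function $|h(e_3,e(\phi))|^2$ is a positive definite quadratic form in $\cos\theta_2$ and $\cos\theta_3$. It is a nonconstant polynomial in $\cos x$ on a suitable circle in $Z$. By Proposition \ref{max}, no wall of $G_0$ meets $W_3$ in $\HH$ at $t_\infty$.

These walls lie on a great circle of $\C\mathrm P^1$. The lines meeting $W_3$ form a disc with $W_1,W_2$ on its boundary. Unless this boundary is the great circle, $W_1$ and $W_2$ are adjacent and the other walls lie outside the closed disc. The exception occurs exactly when $\cos\psi=\cos\theta$, and we now exclude it.

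Suppose that $\psi=\pm\theta$. If $\theta_2\ne\pm\theta_3$ on $Z$, then by symmetry we may take a circle with $\theta_2=ax$, $\theta_3=bx$ and $0<|b|<|a|$. At $x=j\pi/a$ we have $\cos\theta_2=\pm1$ and $\cos\theta_2\cos\theta_3=\cos((b-a)j\pi/a)$. Choose $j$ so that this is at most $-1/2$. Then
\[
|h(e_3,e(-\pi/N))|^2=1+2y\cos(\theta+\pi/N)+y^2,
\]
where $y=(1-\cos\theta_2\cos\theta_3)\sin(\pi/N)/\sin\theta>2\sin(\pi/2N)$. Since $\theta\le\pi/2-\pi/2N$, the right side exceeds $1$. The value at $t_\infty$ is $1$, which contradicts Proposition \ref{max}.

Hence $\theta_2=\theta_3$ for $\Gamma_n$, and $h(e_3,e(\phi))=e^{\pm i\phi}\cos\theta_2$. So $e_3$ is orthogonal to one of the eigenvectors $e(0)\pm i\,e(\pi/2)$ of $R_1R_2$. Let $R_0$ be a reflection of order $N$ with that polar vector. It commutes with $R_3$ and permutes the reflections of $G_0$ transitively. Therefore $\gen{R_0,R_2,R_3}$ contains $\Gamma_n$ with finite index. It is a triangle lattice with angles $\pi/4$, $\theta_2$, $\pi/2$, contrary to Proposition \ref{propone}.
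\end{proof}

\begin{lem}\label{gap}
In $G$ we have $|1-h(R_1R_2e_3,e_3)|\ge2\sqrt2$.
\end{lem}

\begin{proof}
Put $\beta=2e^{i\psi}\cos\theta$ and $s=|2-\beta|^2$. Since $h(R_1R_2e_3,e_3)=2\bar\beta-3$, we must show that $s\ge2$. At each prime, the valuation of $2\cos(\pi/m)$ tends to $0$ as $m\to\infty$. So \eqref{delta} shows that $\beta$ is an algebraic integer.

At $t_\infty$, the roots of $\gen{R_2,R_3}$ are $e_2+l(e_3-e_2)$ for $l\in\Z$. Their products with $e_1$ are linear in $l$, with slope of modulus $\sqrt s/2$. Proposition \ref{max}(2) thus gives $0<\sigma(s)\le s$ for all $\sigma$.

If $s<2$, then $s-1$ has norm less than $1$ in absolute value, so $s=1$. Then $2-\beta$ is a root of unity. Since $|\sigma(\beta)|\le2$, all its conjugates have positive real part, so it is $1$ or $e^{\pm i\pi/3}$. In the first case $e^{i\psi}$ is real. In the second, $\theta=\pi/6=\pm\psi$. Both have been excluded.
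\end{proof}

Let $o$ be a nonzero vector orthogonal to $e_1,e_2$, and put
\[
U=\{v\in\HH\cup\partial\HH:\ |h(v,To)|\le|h(v,o)|\}.
\]
For $j=1,2$, let $\xi_j$ be the common endpoint of $W_j$ and $W_3$.

\begin{lem}\label{caps}
If $1\ne g\in G_0$, then $U\cap gU$ is empty, except that $U\cap R_jU=\{\xi_j\}$ for $j=1,2$.
\end{lem}

\begin{proof}
Suppose that $\theta>0$. In the ball model centered at $o$, write $W_3=\{\gen{z,w}=\tau\}$ with $|w|=1$ and $\tau>0$. Then $z\in U$ exactly when $\gen{z,w}$ lies in the closed half-plane of the Poincar\'e disc whose nearest point to $0$ is $\tau$. So on $U$ we have
\[
\real\gen{z,w}\ge\tau,\qquad|1-\gen{z,w}|\le\sqrt2\,(1-\tau)/\sqrt{1+\tau^2}.
\]
The unit directions $w'$ of the walls of $G_0$ satisfy $|\gen{w,w'}|\le\tau$, with equality only for $W_1,W_2$. The mean of $|\gen{w,w'}|^2$ is $1/2$, so $\tau^2>1/2$.

If $g$ is the reflection fixing $w'$ and $z\in U\cap gU$, then
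\[
2\tau\le\real\gen{z,w+gw}\le2|\gen{w,w'}|\le2\tau .
\]
This forces $g=R_j$ and $z=\xi_j$. Among nontrivial rotations $g$, the number $|1-\gen{gw,w}|$ is least for $R_1R_2$, as one sees by diagonalizing. By Lemma \ref{gap} it is at least $2\sqrt2(1-\tau^2)$. The function $|1-\gen{z,z'}|^{1/2}$ satisfies the triangle inequality \cite[Proposition 5.1.2]{Rudin}. So $U\cap gU\neq\emptyset$ would give $(1+\tau)\sqrt{1+\tau^2}\le2$, which is false for $\tau^2>1/2$.

Suppose that $\theta=0$. Put $o$ at infinity, with the walls of $G_0$ vertical over $\Z\subset\C$ and $W_1,W_2$ over $0,1$. Then $U$ is a closed Cygan ball of some radius $r$. It projects to a disc with center $z_0$, where $|z_0|=|z_0-1|=r$, and it has one point over each boundary point of that disc. The reflection at $l$ moves $z_0$ by $2|z_0-l|\ge2r$, with equality only for $l=0,1$. This settles reflections. A nontrivial translation $g$ moves the center of $U$ by Cygan distance $r\sqrt{2|1-h(ge_3,e_3)|}$. This is least for $R_1R_2$, and it exceeds $2r$ by Lemma \ref{gap}.
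\end{proof}

\begin{proof}[Proof of Proposition \ref{proptwo}]
By Lemma \ref{caps}, $TgU\subset U$ for $1\ne g\in G_0$. Choose $x_0\in\HH$ outside $G_0U$. Write a limit point $\zeta$ of $G$ as a limit of images of $x_0$ under reduced words, and pass to a diagonal subsequence. If some letter leaves every finite subset of $G_0$, then $\theta=0$ and $\zeta$ is a translate of $o$. Otherwise there is an infinite reduced word $g_0Tg_1T\cdots$ with $\zeta\in g_0T\cdots Tg_kU$ for all $k$.

Suppose that $g_k=R_j$ for all large $k$. Then a translate $v$ of $\zeta$ lies in $(TR_j)^lU$ for all $l\ge0$, so $|h(v,(TR_j)^lo)|$ is nonincreasing. But $(TR_j)^lo/l^2$ converges to a vector representing $\xi_j$. Hence $v=\xi_j$.

In the remaining case, $(g_k,g_{k+1})$ differs from $(R_1,R_1)$ and $(R_2,R_2)$ for infinitely many $k$. The element $(g_0T\cdots g_kT)^{-1}$ sends $\zeta$ into $g_{k+1}U$ and $x_0$ into $Tg_k^{-1}U$. These sets are disjoint by Lemma \ref{caps}. They are uniformly separated in the closed ball, since $gU\to o$ as $g\to\infty$ in $G_0$. So $\zeta$ is conical.

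The same coding shows that $\gen{T,R_j}$ moves every limit point other than $\xi_j$ into the closure of $\bigcup_{g\ne1,R_j}gU$, a compact set that omits $\xi_j$. If $\theta=0$, then $G_0$ moves every limit point other than $o$ into $U$. Thus each limit point is conical or a translate of an ideal vertex, and each infinite vertex group acts cocompactly on the rest of the limit set. So $G$ is geometrically finite, and the infinite vertex groups have finite index in its maximal parabolic subgroups. They are dihedral, so the limit set is not $\partial\HH$. This contradicts Lemma \ref{fill}.
\end{proof}

\section{Finiteness results}\label{finiteness}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, Lemma \ref{compact} gives a bad sequence. By Proposition \ref{constant} we may assume that $\psi$ is constant. By Propositions \ref{propone} and \ref{proptwo}, no angle is shrinking. So the Gram matrices are constant, a contradiction.
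\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first assertion take $L=\Qab$. For the second, let $L$ be a finite extension of $\Qab$ containing all possible values of $\cos\theta_j$, as in \S\ref{groups}. Then $e^{i\psi}\in L$ by \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{units}]
The product of the three numbers is $\Delta^2$, so $\Delta$ is a unit. By \eqref{delta}, $e^{i\psi}$ is an algebraic integer whose conjugates all have modulus one. It is therefore a root of unity, and Corollary \ref{cor} applies. For the last assertion, $4\cos^2(\pi/m)=|1+e^{2\pi i/m}|^2$ is a unit for $m\ge3$ unless $m$ is twice a prime power.
\end{proof}

The proof uses compactness and gives no explicit list. The hypothesis on $\psi$ enters only in Lemma \ref{loxton}, which makes the Galois conjugates fill out a torus. Proposition \ref{schwarz} holds for every triangle lattice, but in general the conjugates of $e^{i\psi}$ could accumulate on a proper subset of the circle. Our argument does not rule this out.

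\begin{thebibliography}{99}

\bibitem{BU} G. Baldi and E. Ullmo, Special subvarieties of non-arithmetic ball quotients and Hodge theory, \emph{Ann. of Math.} 197 (2023).

\bibitem{Bowditch} B. H. Bowditch, Geometrical finiteness with variable negative curvature, \emph{Duke Math. J.} 77 (1995).

\bibitem{CW} P. Cohen and J. Wolfart, Modular embeddings for some non-arithmetic Fuchsian groups, \emph{Acta Arith.} 56 (1990).

\bibitem{Deligne} P. Deligne, Un th\'eor\`eme de finitude pour la monodromie, in \emph{Discrete groups in geometry and analysis}, Birkh\"auser, 1987.

\bibitem{Census} M. Deraux, J. R. Parker and J. Paupert, Census of the complex hyperbolic sporadic triangle groups, \emph{Exp. Math.} 20 (2011).

\bibitem{DPP} M. Deraux, J. R. Parker and J. Paupert, New non-arithmetic complex hyperbolic lattices, \emph{Invent. Math.} 203 (2016); II, \emph{Michigan Math. J.} 70 (2021).

\bibitem{DZ} R. Dvornicich and U. Zannier, Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps), \emph{Duke Math. J.} 139 (2007).

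\bibitem{EG} H. Esnault and M. Groechenig, Cohomologically rigid local systems and integrality, \emph{Selecta Math.} 24 (2018).

\bibitem{Goldman} W. M. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

\bibitem{GP} W. M. Goldman and J. R. Parker, Complex hyperbolic ideal triangle groups, \emph{J. Reine Angew. Math.} 425 (1992).

\bibitem{KR} I. Kapovich and K. Rafi, On hyperbolicity of free splitting and free factor complexes, \emph{Groups Geom. Dyn.} 8 (2014).

\bibitem{KS} R. Killip and B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, \emph{Ann. of Math.} 158 (2003).

\bibitem{Mochizuki} T. Mochizuki, Kobayashi--Hitchin correspondence for tame harmonic bundles and an application, \emph{Ast\'erisque} 309 (2006).

\bibitem{Mostow} G. D. Mostow, On a remarkable class of polyhedra in complex hyperbolic space, \emph{Pacific J. Math.} 86 (1980).

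\bibitem{Parker} J. R. Parker, Unfaithful complex hyperbolic triangle groups I: Involutions, \emph{Pacific J. Math.} 238 (2008).

\bibitem{Raghunathan} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Rudin} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem{SW} P. Schmutz Schaller and J. Wolfart, Semi-arithmetic Fuchsian groups and modular embeddings, \emph{J. London Math. Soc.} 61 (2000).

\bibitem{Simpson} C. T. Simpson, Higgs bundles and local systems, \emph{Publ. Math. IH\'ES} 75 (1992).

\bibitem{Stover} M. Stover, Arithmeticity of complex hyperbolic triangle groups, \emph{Pacific J. Math.} 257 (2012).

\bibitem{Takeuchi} K. Takeuchi, Arithmetic triangle groups, \emph{J. Math. Soc. Japan} 29 (1977).

\bibitem{Weisman} T. Weisman, Dehn filling in semisimple Lie groups, arXiv:2502.17592.

\bibitem{ninf} \emph{Schwartz's conjecture for $(n,\infty,\infty)$ complex hyperbolic triangle groups}, arXiv:2612.22125.

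\end{thebibliography}

\end{document}
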